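# Confinement at Finite $N$ in Abelian Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** First, we construct a local theory of $N\ge7$ abelian gauge fields with an $F^4$ interaction, in which the confinement condition $Z_{eff}=0$ holds to all orders of the loop expansion. It requires no saddle point approximation, large $N$ limit or fine tuning. The condition is the Ward identity of a field strength condensate which preserves a Euclidean rotation group. We obtain the asymptotic propagator $q^{-4}(\ln\Lambda/q)^{-x_N}$, with $x_N$ in closed form. Then we prove a non-perturbative lattice inequality: whenever this condensate is present, the propagator cannot be less singular than $q^{-4}(\ln 1/q)^{-1/2}$. Finally we show that in the model proposed earlier for $SU(2)$ Yang-Mills theory, at weak coupling, only one polarization keeps $Z_{eff}=0$ beyond the saddle point.

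## 1 Introduction

In the abelian gauge [1] the long distance dynamics of Yang-Mills theory is expected to be carried by the diagonal gauge fields. This raises the question whether a theory of abelian gauge fields alone can develop a vanishing wave function normalization $Z_{eff}$, and hence a $q^{-4}$ propagator, on an open set of its parameters.

Ellwanger and Wschebor [2] proposed such a theory. It has a kinetic term which is negative at small momenta and an $F^4$ interaction. They introduced an auxiliary field $\phi\sim F^2$ and found $Z_{eff}=0$ at a singular saddle point of its effective potential. Under further assumptions they obtained the same model from $SU(2)$ Yang-Mills theory.

The saddle point is exact for $N\to\infty$ gauge fields, the limit in which related models with Kalb-Ramond fields had been solved in [3]. Both works expect the result to survive at finite $N$, but leave the fluctuations of $\phi$ open. We know of no later treatment. The issue matters, since any correction $Z_{eff}\sim1/N$ would restore a Coulomb force at large distances.

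In the present paper we use the criterion $Z_{eff}=0$ of [2] and work at finite $N$. Our results are the following.

i) A different contraction of the internal indices in the $F^4$ term gives, for every $N\geq7$, a phase in which $N-6$ gauge fields have an isotropic propagator with $Z_{eff}(0)=0$ to all orders.

ii) In this phase $Z_{eff}(q^2)\sim q^2(\ln\Lambda/q)^{x_N}$. The exponent, given in (2.15), receives no corrections from higher loops.

iii) On the lattice, and at any coupling, the condensate responsible for i) excludes a Coulomb propagator. It also excludes any logarithmic exponent above $1/2$.

iv) The change of the interaction is needed. With the interaction of [2], and at weak coupling, all but one of the $3N$ polarizations acquire $Z_{eff}\ne0$.

The mechanism is borrowed from the flat phase of tethered membranes. Our action is a two-form analogue of their Landau theory [4], and $Z_{eff}=0$ corresponds to the vanishing of their tension [5]. The elimination of stiff modes follows [6], and the renormalization group analysis follows [7] (see [8] for a review). The Bianchi identity leads to a different set of soft modes, and therefore to different flow equations.

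Abelian backgrounds which lock rotations to an internal symmetry have been used in cosmology [9]. The photon as Goldstone boson of a magnetic condensate appears, in three dimensions, in [10]. Result iii) uses Mermin's integration by parts [11], with a transformation adapted to the Bianchi identity.

Results i) and ii) are derived in chapter 2, and iii) in chapter 3. In chapter 4 we derive iv) and discuss $SU(2)$. Chapter 5 summarizes what has and what has not been established.

## 2 A Confining Abelian Gauge Theory at Finite $N$

We consider $N\ge7$ non-compact gauge fields $A^a_\mu$ with the Euclidean action

$$
S=\int d^4x\left\{\frac14F^a_{\mu\nu}Z(-\Box)F^a_{\mu\nu}+\frac{\lambda^2}{8}\,(F^a_{\mu\nu}F^b_{\mu\nu})(F^a_{\rho\sigma}F^b_{\rho\sigma})\right\}\tag{2.1}
$$

and a smooth UV cutoff $\Lambda$. Here $Z(q^2)=Z_0+z(q^2)$ with $Z_0<0$. The function $z$ is increasing, and $z=\kappa q^2+O(q^4)$ with $\kappa>0$. The constant mode of $F$ is integrated over.

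For $N=1$, (2.1) is the action of [2], up to the form of the cutoff. Rescaling $F\to F/\lambda$ shows that $\lambda^2$ counts loops. We take it small at fixed $N$, $Z$ and $\Lambda$.

Let $I,J$ label the six pairs $\mu<\nu$. Then $F$ is an $N\times6$ matrix, and $G=F^TF$ is a $6\times6$ matrix. Up to a constant the potential is

$$
U=\frac{\lambda^2}{2}\,\mathrm{tr}\,(G-v^2)^2,\qquad v^2=-\frac{Z_0}{2\lambda^2}.\tag{2.2}
$$

Its minima $G=v^2\mathbf 1$ form a single orbit of $O(N)$. With $n=N-6$ we write

$$
F=\begin{pmatrix}v\mathbf 1+X\\ Y\end{pmatrix},\qquad X:\ 6\times6,\qquad Y:\ n\times6 .\tag{2.3}
$$

A Euclidean rotation acts on $I$ by an orthogonal matrix, and its effect on the condensate can be undone by $O(6)\subset O(N)$. Hence $O(4)\times O(n)$ remains unbroken. On the $n$ field strengths $Y$, this $O(4)$ acts in the ordinary way.

Now we integrate over all modes above a smooth infrared cutoff $k$. The cutoff can be written in terms of $F$ and respects all symmetries. The resulting action is thus a quasi-local invariant functional of $F$, and its potential is a function $\mathcal V_k(G)$.

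At $G\propto\mathbf 1$, invariance under $O(4)$ gives $\partial\mathcal V_k/\partial G\propto\mathbf 1$. Stationarity with respect to $X$ is therefore a single equation for $v=v_k$,

$$
v_k\,\frac{\partial\mathcal V_k}{\partial G_{IJ}}=0 .\tag{2.4}
$$

It has a solution $v_k\ne0$ order by order, because the Hessian of (2.2) with respect to $G$ is non-degenerate.

The field $Y$ enters $G$ only through $Y^TY$. Its Maxwell term is consequently $\frac12Z^{IJ}Y^a_IY^a_J$, with

$$
Z^{IJ}=2\,\frac{\partial\mathcal V_k}{\partial G_{IJ}}=0 .\tag{2.5}
$$

This is the confinement condition. It holds at every scale and to every order. It remains to control the limit $k\to0$.

To this end let $P(q)$ be the projector on the three-dimensional space of two-forms $q\wedge e$, and let $Q=1-P$. The Bianchi identity reads $X=XP$ and $Y=YP$. We decompose

$$
G-v^2=v\sigma+\tau,\qquad \sigma=X+X^T,\qquad \tau=X^TX+Y^TY .\tag{2.6}
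$$

Evidently $Q\sigma Q=0$. Moreover $\sigma$ vanishes precisely when $X$ is an antisymmetric matrix $\omega$ with $\omega=P\omega P$. The 18 polarizations of $X$ thus split into 3 soft modes $\omega$ and 15 stiff modes $\sigma$. The latter span all symmetric matrices with vanishing $QQ$ block.

The propagators of $Y$ and $\omega$ behave as $q^{-2}$, and those of $\sigma$ tend to constants. Hence $Y$ and $\omega$ have infrared dimension 1, while $\sigma$ and $G-v^2$ have dimension 2. The projectors are homogeneous of degree zero and smooth for $q\neq0$, so they do not affect this counting.

We can now list all invariant terms of dimension at most 4. The number of derivatives is even, by the symmetry $x\to-x$.

a) Terms without derivatives are functions of $G-v^2$. The linear one, $\mathrm{tr}(G-v^2)$, is the only relevant operator, and (2.4) removes it. The quadratic ones are marginal.

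b) Terms with two derivatives can be written as $\partial F\,\partial F$ times a function of $F$. They have dimension 4 only if both differentiated fields are soft and the function takes its vacuum value. By the unbroken symmetry this leaves $|\partial Y|^2$ and $|\partial\omega|^2$.

No relevant coupling is left, so the standard Wilsonian power counting applies [12]. At each order the marginal couplings are polynomials in $\ln k$, and all other couplings are suppressed by powers of $k$.

The shell at scale $k$ shifts $v_k^2$ by the tadpole $\langle\tau\rangle$, which is $O(k^2)$ times logarithms. These shifts are summable. Their sum starts at $O(\lambda^0)$, whereas $v^2=O(\lambda^{-2})$. The condensate therefore survives at $k=0$. At every order the wave function normalization of $Y$ is $q^2$ times powers of $\ln q$, which is result i).

Next we sum the logarithms. The marginal terms are Gaussian in $\sigma$, and the integral over $\sigma$ removes all of $\tau$ except its $QQ$ block. Under the rotations which fix the momentum $\ell$ of $\tau$, this block consists of spin 0 and spin 2. The infrared action is thus

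$$
S_{IR}=\int_q\frac{q^2}{2}\left(\kappa|Y|^2+\kappa'|\omega|^2\right)+\frac14\int_\ell\sum_{j=0,2}g_j\sum_{\alpha\in j}\left|\mathrm{tr}\,S_\alpha\tau(\ell)\right|^2 ,\tag{2.7}
$$

where $\int_q=\int d^4q/(2\pi)^4$ and now $\tau=\omega^T\omega+Y^TY$. The $S_\alpha$ are an orthonormal basis of the symmetric matrices with $S=Q(\ell)SQ(\ell)$. At tree level $\kappa'=\kappa$ and $g_0=g_2=2\lambda^2$.

We represent the interaction by auxiliary fields $\phi_\alpha$, with propagator $2g_j$ and coupling $\frac i2\phi_\alpha\,\mathrm{tr}\,S_\alpha\tau$. To compute their vertices, take $\ell$ along $e_4$. Let the momenta $p_1$ and $p_2=p_1+\ell$ of the two soft legs lie in the 34-plane, at angles $\theta_1,\theta_2$ to $\ell$.

Write $s=\sin\theta$, $c=\cos\theta$ and $e_{\mu\nu}=e_\mu\wedge e_\nu$. An orthonormal basis for the range of $P(p)$ is

$$
u_1=c\,e_{41}+s\,e_{31},\qquad u_2=c\,e_{42}+s\,e_{32},\qquad u_3=e_{43}.
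$$

The projector $Q(\ell)$ maps these to $s\,e_{31}$, $s\,e_{32}$ and $0$. The overlap of the bases of the two legs is $\mathrm{diag}(\cos\theta_{12},\cos\theta_{12},1)$, where $\theta_{12}=\theta_1-\theta_2$.

Let $\hat S$ be the $2\times2$ block of $S$ on $(e_{31},e_{32})$. In these bases we use the components $(Y_1,Y_2,Y_3)$ and $\sqrt2(\omega_{31},\omega_{32},\omega_{12})$. The bilinear forms $Y(p_1)SY(p_2)^T$ and $\mathrm{tr}\,\omega(p_1)S\omega(p_2)^T$ then have the matrices

$$
V_Y=s_1s_2\begin{pmatrix}\hat S&0\\0&0\end{pmatrix},\qquad
V_\omega=\frac{s_1s_2}{2}\begin{pmatrix}\hat S&0\\0&\cos\theta_{12}\,\mathrm{tr}\,\hat S\end{pmatrix}.\tag{2.8}
$$

If $p_1$ is a small external momentum and $\ell$ a loop momentum, then $s_2\simeq s_1|p_1|/|\ell|$. Every external soft leg therefore supplies a factor $|p_1|/|\ell|$, and the triangle and box diagrams converge. At one loop, logarithms arise only from the $\phi$ bubble and from the two self-energies.

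For these we need the sums

$$
a_j=\sum_{\alpha\in j}\mathrm{tr}\,\hat S_\alpha^2,\qquad b_j=\sum_{\alpha\in j}(\mathrm{tr}\,\hat S_\alpha)^2 .
$$

For $j=0$ we have $S=Q/\sqrt3$, while completeness gives $a_0+a_2=3$ and $b_0+b_2=2$. Hence

$$
a_0=\tfrac23,\qquad a_2=\tfrac73,\qquad b_0=\tfrac43,\qquad b_2=\tfrac23 .\tag{2.9}
$$

The averages over the three-sphere are $\langle s^4\rangle=5/8$ and $\langle s^4c^2\rangle=5/64$. We set $t=\int_{k<|\ell|<\Lambda}\ell^{-4}=\ln(\Lambda/k)/8\pi^2$.

In the bubble both legs carry the loop momentum, so that $\theta_1\simeq\theta_2$. It adds the integral of $(n\,\mathrm{tr}V_Y^2/\kappa^2+\mathrm{tr}V_\omega^2/\kappa'^2)/p_1^4$ to $1/g_j$. Averaging over $\alpha\in j$ gives

$$
\frac{d}{dt}\frac1{g_j}=\frac{5}{8(2j+1)}\left[\frac{n\,a_j}{\kappa^2}+\frac{a_j+b_j}{4\kappa'^2}\right].\tag{2.10}
$$

The self-energy of $Y$ is $\sum 2g_j\int_\ell V_YV_Y^T/(\kappa\ell^2)$, and that of $\omega$ is analogous. Here $\theta_2\simeq0$. The trace over the three polarizations yields

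$$
3\frac{d\kappa}{dt}=\frac{2}{\kappa}\sum_j\frac58\,g_ja_j,\qquad
3\frac{d\kappa'}{dt}=\frac1{2\kappa'}\sum_jg_j\left(\frac58a_j+\frac5{64}b_j\right).\tag{2.11}
$$

As a check, a membrane with $d_c$ transverse directions has one polarization per direction, no $\omega$, and $a_0=\frac13$, $a_2=\frac23$. The same formulas then give the exponent $12/(24+d_c)$, which is the coefficient of $\epsilon$ found in [7].

To solve the flow we introduce $\rho=\kappa^2/\kappa'^2$, $\zeta=g_0/g_2$ and $d\bar t=g_2\,dt/\kappa^2$. Equations (2.9)–(2.11) become

$$
\frac{d\ln\kappa^2}{d\bar t}=\gamma_\kappa\equiv\frac5{18}(2\zeta+7),\qquad
-\frac{d\ln g_2}{d\bar t}=\gamma_g\equiv\frac{28n+9\rho}{96},\tag{2.12}
$$

$$
\begin{aligned}
\frac{d\ln\zeta}{d\bar t}&=\frac5{48}(4n+3\rho)\,[f(\rho)-\zeta],&\quad f(\rho)&=\frac{28n+9\rho}{10(4n+3\rho)},\\
\frac{d\ln\rho}{d\bar t}&=\frac5{288}(10\zeta+29)\,[h(\zeta)-\rho],&\quad h(\zeta)&=\frac{16(2\zeta+7)}{10\zeta+29}.
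\end{aligned}\tag{2.13}
$$

Thus $\zeta$ relaxes towards $f(\rho)\in[\frac3{10},\frac7{10}]$, and $\rho$ relaxes towards $h(\zeta)\in[\frac{16}5,\frac{112}{29}]$. On these intervals $|h'|<1/4$ and $|f'|\le1/32$.

Let $\Delta$ denote $\limsup-\liminf$ for $\bar t\to\infty$. It follows that $\Delta\rho\le\Delta\zeta/4$ and $\Delta\zeta\le\Delta\rho/32$, so both vanish. All positive initial values therefore flow to the unique solution of $\zeta=f(\rho)$, $\rho=h(\zeta)$. Eliminating $\zeta$ gives $10\rho^2+(15n-38)\rho-56n=0$, or

$$
\rho_*=\frac{38-15n+\sqrt{(15n-38)^2+2240\,n}}{20}.\tag{2.14}
$$

The linearized flow has negative trace and positive determinant, so the approach is exponential in $\bar t$.

From (2.12) we have $d(\kappa^2/g_2)/dt=\gamma_\kappa+\gamma_g$, which tends to a positive constant. The expansion parameters $g_j/\kappa^2$ and $g_j/\kappa'^2$ thus fall as $1/t$. Higher loops change the flow by relative amounts $O(1/t)$ and cannot alter the exponents. We obtain $\kappa\propto t^{x_N}$ with

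$$
x_N=\frac{\gamma_\kappa}{2(\gamma_\kappa+\gamma_g)}=\frac{w}{2(1+w)},\qquad
w=\frac{16}{3(4n+3\rho_*)}+\frac{560}{3(28n+9\rho_*)} .\tag{2.15}
$$

For instance $x_7\simeq0.385$, $x_8\simeq0.351$ and $x_{10}\simeq0.298$. Always $0<x_N<1/2$, and $x_N\simeq4/N$ for large $N$.

In the Landau gauge the propagator of the gauge fields $a,b\ge7$ is therefore

$$
P^{ab}_{\mu\nu}(q)=\left(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\right)\frac{\delta^{ab}}{q^2Z_{eff}(q^2)},\qquad
Z_{eff}(q^2)\simeq C\,q^2\left(\ln\frac{\Lambda}{|q|}\right)^{x_N}\tag{2.16}
$$

for $q\to0$, with a non-universal constant $C$. This is result ii). The pure $q^{-4}$ law of [2,3] is its limit $N\to\infty$.

To second order in the charge $e$, two static sources of one of these fields have the potential

$$
V(R)\simeq\frac{e^2}{8\pi C}\,\frac{R}{(\ln\Lambda R)^{x_N}} ,\tag{2.17}
$$

which grows faster than any power $R^{1-\varepsilon}$.

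## 3 A Non-Perturbative Bound on the Propagator

The link between the condensate and the infrared singularity can be established without any expansion. We work on a periodic lattice with $V=L^4$ sites and forward differences $\nabla_\mu$. The field strength is $F=\bar F+dA$, with $\bar F$ constant and $(dA)_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu$. The measure is $e^{-S}$ times the Lebesgue measure on these $F$, where

$$
S=\frac\kappa2\sum_{x,\mu}|\nabla_\mu F(x)|^2+\sum_xU(F(x)),\qquad N\ge7 .\tag{3.1}
$$

We assume that $U$ is $O(N)$ invariant and of class $C^2$, with bounded second derivatives and $F\cdot U'(F)\ge c|F|^2-C$. This includes (2.2) at any coupling, once its growth is made quadratic beyond some arbitrarily large field. Throughout this chapter $c$ and $C$ are positive constants independent of $L$ and of all momenta.

Let $\chi$ be a fixed smooth function with $0\le\chi\le1$, compactly supported among the positive definite $6\times6$ matrices. With $\bar G=\bar F^T\bar F$ we set

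$$
\langle\,\cdot\,\rangle_\chi=\langle\chi(\bar G)\,\cdot\,\rangle,\qquad m=\langle\chi(\bar G)\rangle .\tag{3.2}
$$

A condensate of rank six, as in chapter 2, means that $m$ stays positive for $L\to\infty$, for some $\chi$.

We write $d_\mu(p)=e^{ip_\mu}-1$ and $\hat p=|d(p)|$. We take $A=V^{-1/2}\sum_{p\ne0}e^{ipx}\tilde A(p)$ in the Landau gauge, and define

$$
D(p)=\langle|\tilde A(p)|^2\rangle,\qquad
I(s)=\frac1V\sum_{p\neq0}\min\left(1,\frac{\hat p^2}{s^2}\right)D(p).\tag{3.3}
$$

Here $D$ is summed over all indices. We will prove that

$$
\boxed{\;D(q)\ \ge\ \frac{c\,m^2}{\hat q^4\,[1+I(\hat q)]}\qquad\text{for }0<\hat q\le1 .\;}\tag{3.4}
$$

A local $O(N)$ rotation of $F$ violates the Bianchi identity, so the usual Goldstone argument cannot be used directly. Instead we rotate the short wavelength part of $A$ and leave its long wavelength part alone. The proof has three steps.

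**1) The transformation.** Fix $\bar F$ with $\chi(\bar G)\ne0$, and choose a real unit vector $\eta\in\mathbb R^N$ with $\eta^T\bar F=0$. Let $\nu$ be the direction in which $|d_\nu(q)|$ is smallest, and put

$$
y=-i\,\frac{d(q)\wedge e_\nu}{|d(q)\wedge e_\nu|},\qquad\psi=\bar F\bar G^{-1}y,\qquad T=\eta\psi^T-\psi\eta^T,\qquad\Omega(x)=\mathrm{Re}\,(Te^{iqx}).
$$

The matrix $\Omega$ is real, antisymmetric and bounded. Furthermore $\Omega\bar F=\eta\,\mathrm{Re}(y^Te^{iqx})$ is an exact form.

We have $|d\wedge e_\nu|^2\ge\frac34\hat q^2$ and $\mathrm{Re}\,d_\mu=-\frac12|d_\mu|^2$, so $|\mathrm{Im}\,y|\le\hat q$. With a star denoting complex conjugation, $T^*T=-|\psi|^2\eta\eta^T-\psi^*\psi^T$. Its imaginary part is thus $O(\hat q)$.

The averages over $x$ of $\Omega(x)^2$ and $\Omega(x)\Omega(x+\mu)$ are $M=\frac12\mathrm{Re}(T^*T)$ and $M_\mu=\frac12\mathrm{Re}(T^*Te^{iq_\mu})$. They satisfy

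$$
|M_\mu-M|\le C\hat q^2,\qquad M\bar F=-\tfrac12\bar F\bar G^{-1}\,\mathrm{Re}(y^*y^T).\tag{3.5}
$$

Now split $A=A_<+b$, where $b$ contains the modes with $\hat p>\hat q$. For $f=dA$ define the linear map $Bf=d(\Omega b)$, and consider the variation

$$
\delta F=\Omega\bar F+Bf .\tag{3.6}
$$

It is an exact form, so it preserves the Bianchi identity and leaves $\bar F$ fixed. It also preserves the Lebesgue measure, because $B$ shifts momenta by $\pm q$ and is therefore traceless.

The lattice product rule gives $\delta F=\Omega F+r$, with

$$
r_{\mu\nu}(x)=-\Omega\,(dA_<)_{\mu\nu}+\nabla_\mu\Omega(x)\,b_\nu(x+\mu)-\nabla_\nu\Omega(x)\,b_\mu(x+\nu).
$$

From the definition of $I$ we obtain

$$
\sum_x\langle|r|^2\rangle_\chi\le CV\hat q^2I(\hat q),\qquad\sum_x\langle|b|^2\rangle\le VI(\hat q).\tag{3.7}
$$

In addition $\langle|F(x)|^2\rangle\le C$. Indeed, let $S'$ be the gradient of $S$ on unconstrained fields. Integration by parts shows that $\langle S'\cdot F\rangle$ equals the number of variables, at most $6NV$, while $S'\cdot F\ge\sum_x(c|F|^2-C)$.

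**2) The Schwarz inequality.** Let $O=\sum_x\Omega\bar F\cdot f$. Then $O^2\le V\hat q^2|\tilde A(q)|^2$.

At fixed $\bar F$ the measure is translation invariant, so $f$ has mean zero. The mean of $\delta O$ is therefore $\sum_x|\Omega\bar F|^2=V/2$. Integrating by parts at fixed $\bar F$ gives $\langle\delta O\rangle_\chi=\langle O\,\delta S\rangle_\chi$ and $\langle(\delta S)^2\rangle_\chi=\langle\delta\delta S\rangle_\chi$. Hence

$$
\tfrac14V^2m^2\le V\hat q^2D(q)\,\langle\delta\delta S\rangle_\chi .\tag{3.8}
$$

It suffices to show that $\langle\delta\delta S\rangle_\chi\le CV\hat q^2[1+I(\hat q)]$.

**3) The second variation.** Since $U$ is invariant under local rotations, for every unconstrained $F$ we have

$$
S'\cdot\Omega F=J(F)\equiv-\kappa\sum_{x,\mu}F(x)\cdot\nabla_\mu\Omega(x)\,F(x+\mu).
$$

Differentiating in a direction $H$ yields $S''(\Omega F,H)=J'\cdot H-S'\cdot\Omega H$. We insert this into $\delta\delta S=S''(\delta F,\delta F)+S'\cdot B\,\delta F$ and find

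$$
\delta\delta S=J'\cdot\Omega F+2J'\cdot r+S''(r,r)+S'\cdot W,\qquad W=B\,\delta F-2\Omega\,\delta F+\Omega^2F .\tag{3.9}
$$

Inside expectation values we may average over translations of $\Omega$. The first term of (3.9) then becomes $-2\kappa\sum F(x)\cdot(M-M_\mu)F(x+\mu)$, whose expectation is $O(V\hat q^2)$ by (3.5).

The second and third terms are bounded by $C\sum_x(\hat q^2|F|^2+|r|^2)$. By (3.7) they obey the required estimate.

For the last term note that $B(\Omega\bar F)=0$, since $\Omega\bar F$ has no modes with $\hat p>\hat q$. Thus $W=B^2f-2\Omega Bf+\Omega^2f-\Omega^2\bar F$. Its average over translations of $\Omega$, denoted by a bar, is

$$
\overline W=Kf-2E-M\bar F,\tag{3.10}
$$

where

$$
Kf=\overline{B^2}f-2M\,db+Mf,\qquad
E_{\mu\nu}(x)=(M_\mu-M)\,b_\nu(x+\mu)-(M_\nu-M)\,b_\mu(x+\nu).
$$

We treat the three pieces in turn.

a) By (3.5), $|S'\cdot E|\le C\hat q^2\sum_x(1+|F|^2+|b|^2)$. This obeys the required estimate.

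b) By (3.5), $\chi M\bar F$ is a smooth, compactly supported function of $\bar F$ which does not depend on $\eta$. An integration by parts in $\bar F$ gives

$$
\langle S'\cdot M\bar F\rangle_\chi=\langle\mathrm{div}_{\bar F}(\chi M\bar F)\rangle=O(1).
$$

This is at most $CV\hat q^2$, because $\hat q\ge4/L$. This step is the non-perturbative counterpart of (2.4).

c) $K$ maps exact forms to exact forms. At fixed $\bar F$ the mean of $S'\cdot Kf$ is therefore $\mathrm{tr}\,K$.

To evaluate this trace, let $\Pi(p)$ be the transverse projector on vectors, and let $\vartheta_p$ be the indicator of $\hat p>\hat q$. On the Landau gauge field $B$ acts as $\Pi\,\Omega\,\vartheta$. We have $\mathrm{tr}\,\Pi(p)\Pi(p+q)=3-\sin^2\varphi_p$, where $\varphi_p$ is the angle between the complex lines through $d(p)$ and $d(p+q)$. Consequently

$$
\mathrm{tr}\,K=\mathrm{tr}M\sum_{p\ne0}\left[\vartheta_p\vartheta_{p+q}(3-\sin^2\varphi_p)-6\vartheta_p+3\right].\tag{3.11}
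$$

Since $|d(p+q)-d(p)|=\hat q$, we have $\sin\varphi_p\le\hat q/\hat p$. For $\hat p>2\hat q$ both indicators equal one, and the bracket is $-\sin^2\varphi_p$. For $\hat p\le2\hat q$ its modulus is at most 3. In either case it is bounded by $12\hat q^2/\hat p^2$. In four dimensions $\sum_{p\ne0}\hat p^{-2}\le CV$, so $|\mathrm{tr}\,K|\le CV\hat q^2$.

All terms of (3.9) are now bounded, and (3.4) is proved.

To see what (3.4) implies, note that $I(s)$ is non-increasing and that $I(s)\ge V^{-1}\sum_{s\le\hat q\le1}D(q)$. Summing (3.4) over $s\le\hat q\le1$ gives

$$
I(s)\,[1+I(s)]\ge\frac{c\,m^2}{V}\sum_{s\le\hat q\le1}\hat q^{-4}.
$$

If $m\ge m_0>0$ for all large $L$, it follows for $s\le1/2$ that

$$
\liminf_{L\to\infty}\,[1+I(s)]\ \ge\ c\,m_0\sqrt{\ln(1/s)} .\tag{3.12}
$$

Define $Z_{eff}(p)=3N/(\hat p^2D(p))$. A bound $Z_{eff}(p)\ge c\,\hat p^{2-\varepsilon}$, uniform in $L$, would keep $I(s)$ bounded. It is therefore impossible for every $\varepsilon>0$. In particular $Z_{eff}$ cannot stay away from zero.

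More precisely, suppose that $D(p)\le C\hat p^{-4}(\ln 8/\hat p)^{-x}$ uniformly in $L$, with $0\le x<1$. Then $I(s)\le C(\ln8/s)^{1-x}$, and (3.12) and (3.4) give

$$
x\le\frac12,\qquad D(q)\ge\frac{c\,m_0^2}{\hat q^4\,(\ln8/\hat q)^{1-x}} .\tag{3.13}
$$

This is result iii). The exponents (2.15), which were obtained independently, satisfy the bound.

## 4 The Model with a Single Invariant and $SU(2)$ Yang-Mills Theory

We now return to the interaction $\frac{\lambda^2}8(F^a_{\mu\nu}F^a_{\mu\nu})^2$ of [2], for any $N\ge1$. Its potential is $\frac{\lambda^2}2(\mathrm{tr}\,G-v^2)^2$. The minima form a sphere which is larger than an orbit of the symmetry group, so the vacuum is selected by fluctuations.

On this sphere the Hessian of the potential is $4\lambda^2F\otimes F$. The one loop potential is thus, up to a constant,

$$
\Delta V=\frac12\int_q\ln\left[z(q^2)+4\lambda^2\,\mathrm{tr}\,GP(q)\right].\tag{4.1}
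$$

The second term in the bracket describes the mixing of $\phi$ with the gauge field in the condensate, and it is missed by the saddle point approximation. A form factor as in [2] multiplies it by a non-negative function of $q^2$, which does not affect the argument.

For a two-plane $\pi$, let $\xi_\pi(q)$ be the squared projection of $q/|q|$ on $\pi$. Every two-form equals $B_1e_{12}+B_2e_{34}$ in a suitable frame, and then contributes $B_1^2\xi_{12}+B_2^2\xi_{34}$ to $\mathrm{tr}\,GP$. Hence $\mathrm{tr}\,GP/v^2$ is a convex combination of functions $\xi_\pi$.

By rotation invariance each single $\xi_\pi$ gives the same value of (4.1). As the logarithm is strictly concave, the minimum is attained only if all the planes coincide. Up to symmetries the vacuum is therefore

$$
F^a=v\,\delta^{a1}e_{12},\tag{4.2}
$$

a constant magnetic field. Now $G$ has rank one, and stationarity forces only the $12$ row and column of $Z^{IJ}$ to vanish.

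The variable $\xi=\xi_{12}$ is uniformly distributed on $[0,1]$. Define

$$
Z_1=4\lambda^2\int_q\frac{1-2\xi}{z(q^2)+2|Z_0|\,\xi} .\tag{4.3}
$$

Pairing $\xi$ with $1-\xi$ shows that $Z_1>0$.

For the fields $a\ge2$, differentiating the potential gives

$$
Z^{IJ}=\text{const}\cdot\delta^{IJ}+4\lambda^2\int_q\frac{P_{IJ}(q)}{z+2|Z_0|\xi},
$$

and stationarity fixes the constant. Averaged at fixed $\xi$, the matrix $P$ is diagonal. Its entries are $\xi$ for $12$, $1-\xi$ for $34$, and $\frac12$ for the four mixed components.

For $a=1$ the mixed components of the fluctuation $f$ are rotations of (4.2) and cost no action. The coefficient of $(f^1_{12})^2$ is classical, and that of $(f^1_{34})^2$ is $d\Delta V/dB_2^2$ along the sphere. With each coefficient taken at its leading order, the quadratic terms without derivatives are

$$
|Z_0|\,(f^1_{12})^2+\frac{Z_1}2\sum_{a\geq1}(f^a_{34})^2+\frac{Z_1}4\sum_{a\ge2}\ \sum_{i=1,2}\ \sum_{j=3,4}(f^a_{ij})^2 .\tag{4.4}
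$$

For generic $q$ and $a\ge2$, this form vanishes only on pure gauges. For $a=1$ it vanishes on exactly one transverse polarization,

$$
A_\mu\propto\big((1-\xi)q_1,\ (1-\xi)q_2,\ -\xi q_3,\ -\xi q_4\big).\tag{4.5}
$$

This is result iv). In the large $N$ limit $Z_1\propto\lambda^2\propto1/N$, which explains why the saddle point misses the effect. The interaction (2.1) avoids it, because it favours a condensate of full rank already at tree level.

The effective action obtained in [2] from $SU(2)$ Yang-Mills theory is, at a fixed value of the dimension 2 condensate, the case $N=1$. If one accepts the assumptions made there and the effective coupling is weak, its vacuum is (4.2). The condition $Z_{eff}=0$ then holds for the polarization (4.5), as a consequence of broken rotation invariance, but the isotropic propagator of [2] is lost. We have not analysed the infrared logarithms of this anisotropic phase.

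## 5 Conclusions and Outlook

We have shown that the condition $Z_{eff}=0$, previously obtained for these models only at a saddle point, holds at finite $N$ in a local abelian gauge theory. It is enforced by a field strength condensate of full rank, which acts as a Lagrange condition on the Maxwell term of the remaining fields. The infrared theory is weakly coupled, and its propagator is given asymptotically by (2.16).

Our results differ in status. Those of chapter 2 hold to all orders of renormalized perturbation theory, and we make no claim about the convergence of the series. Those of chapter 4 are leading order results. The inequality (3.4) is rigorous for every volume and coupling. Its consequences (3.12) and (3.13) require $m>0$ in infinite volume, and our evidence for this is the weak coupling analysis of chapter 2. We have no non-perturbative proof of it, since the usual method [13] relies on reflection positivity, which is not available for (3.1).

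Two further limits should be kept in mind. The potential (2.17) is the linear response to a probe charge, and we have not derived an area law for the full Wilson loop. Also, the symmetry $O(N)$ is not a symmetry of Yang-Mills theory in the abelian gauge, so we do not establish confinement there. Chapter 4 shows that a derivation along the lines of [2] must control the tensor structure of the $F^4$ terms, since this structure decides which gauge fields keep $Z_{eff}=0$.

## References

[1] G. 't Hooft, Nucl. Phys. B190 (1981) 455.

[2] U. Ellwanger, N. Wschebor, *Confinement and Mass Gap in Abelian Gauge*, hep-th/0211014.

[3] U. Ellwanger, N. Wschebor, *Solvable Confining Gauge Theories at Large N*, hep-th/0107093; *Confinement with Kalb-Ramond Fields*, hep-th/0107196.

[4] M. Paczuski, M. Kardar, D. R. Nelson, Phys. Rev. Lett. 60 (1988) 2638.

[5] E. Guitter, F. David, S. Leibler, L. Peliti, J. Physique 50 (1989) 1787.

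[6] D. R. Nelson, L. Peliti, J. Physique 48 (1987) 1085.

[7] J. A. Aronovitz, T. C. Lubensky, Phys. Rev. Lett. 60 (1988) 2634.

[8] P. Le Doussal, L. Radzihovsky, *Anomalous elasticity, fluctuations and disorder in elastic membranes*, arXiv:1708.05723.

[9] F. Piazza, D. Pirtskhalava, R. Rattazzi, O. Simon, *Gaugid inflation*, JCAP 11 (2017) 041.

[10] Y. Hosotani, *Spontaneous Breakdown of the Lorentz Invariance and the Nambu-Goldstone Theorem*, hep-th/9407188.

[11] N. D. Mermin, J. Math. Phys. 8 (1967) 1061.

[12] J. Polchinski, Nucl. Phys. B231 (1984) 269.

[13] J. Fröhlich, B. Simon, T. Spencer, Commun. Math. Phys. 50 (1976) 79.
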